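# A short proof of well-posedness for the 2D backward stochastic Navier–Stokes equations with nonlinear forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu, Tang and You proved that the periodic two-dimensional backward stochastic Navier–Stokes equation, with a locally monotone force and bounded terminal data, has a unique strong solution. We give a short proof under the same hypotheses. We discard the nonlinearity where it exceeds $n$, project it and mollify it. This produces one sequence of finite-dimensional Lipschitz equations, whose solutions converge strongly, at an explicit rate, to the solution of the full equation. No weak compactness is needed, and the only existence theorem used is that of Pardoux and Peng.

## 1. The theorem

Let $W$ be a one-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)_{t\le T}$, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Let $\mathbb L^p(X)$ be the space of predictable processes in $L^p(\Omega\times[0,T];X)$. "Almost everywhere" refers to $dP\otimes dt$.

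Fix a torus $\mathbb R^2/a\mathbb Z^2$. Let $H$ be the space of mean-zero, divergence-free $L^2$ vector fields on it, with norm $|\cdot|$. Let $A=-\Delta$, and let $V=D(A^{1/2})$ with norm $\|v\|=|A^{1/2}v|=\|\nabla v\|_{L^2}$. The bracket $\langle\cdot,\cdot\rangle$ denotes both the inner product of $H$ and the duality of $V'$ and $V$. We use Poincaré's inequalities $|v|\le c\|v\|$ and $\|v\|\le c|Av|$ without comment. In particular, $|Av|$ is equivalent to the graph norm of $D(A)$.

Put $B(v)=\mathbb P((v\cdot\nabla)v)$, where $\mathbb P$ is the Leray projection, and $Jz=(\sigma(t)\cdot\nabla)z$. The equation is

$$
u(t)=\xi+\int_t^T\big(-\nu Au+JZ+B(u)+f(s,u,Z)\big)\,ds-\int_t^TZ\,dW. \tag{1}
$$

The hypotheses are (A1)–(A3) of [1], which we restate.

**(S)** The process $\sigma$ is $\mathbb R^2$-valued, bounded, predictable and independent of the space variable. For some $\lambda>0$ and $\bar\lambda>1$,
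$$2\nu|k|^2-\bar\lambda^2(\sigma\cdot k)^2\ge2\lambda|k|^2\qquad(k\in\mathbb R^2).$$

The force $f:\Omega\times[0,T]\times V\times H\to H$ is predictable for each $(v,z)$. Suppressing $(\omega,t)$, we assume the following for all $v,v',e\in V$, $z,z'\in H$ and $\epsilon\in(0,1]$.

**(F1)** The map $s\mapsto\langle f(v+sv',z),e\rangle$ is continuous.

**(F2)** $\langle f(v,z)-f(v',z'),v-v'\rangle\le\rho(v')\,|v-v'|\,\big(|v-v'|+\|v-v'\|+|z-z'|\big)$.

**(F3)** $\langle f(v,z),v\rangle\le g+\epsilon|z|^2+\varrho(\epsilon)|v|^2+\beta\|v\||v|$.

**(F4)** $|f(v,z)|^2\le\big(g+\beta(\|v\|^2+|z|^2)\big)\rho_1(v)$.

Here $\beta\ge0$, the process $g\ge0$ is adapted and lies in $L^\infty(\Omega;L^1(0,T))$, and $\varrho:(0,1]\to\mathbb R_+$ is continuous and decreasing. The functions $\rho:V\to(0,\infty)$ and $\rho_1:H\to(0,\infty)$ are measurable and locally bounded. As in [1, Remark 1 and Lemma 3.1], this means bounded on bounded sets.

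A *weak solution* is a pair $(u,Z)\in\mathbb L^2(V)\times\mathbb L^2(H)$ with $u\in L^2(\Omega;C([0,T];H))$ such that (1), tested against any smooth element of $V$, holds almost surely for all $t$. It is a *strong solution* if also
$$u\in L^2(\Omega;C([0,T];V))\cap\mathbb L^2(D(A)),\qquad Z\in\mathbb L^2(V).$$

Set
$$
D_0=\|g\|_{L^\infty(\Omega;L^1)}+\|\xi\|_{L^\infty(\Omega;H)}^2,\qquad
D_1=\|g\|_{L^\infty(\Omega;L^1)}+\|\xi\|_{L^\infty(\Omega;V)}^2 .
$$

**Theorem** ([1, Theorem 2.1]). *Assume (S) and (F1)–(F4), and let $\xi\in L^\infty(\Omega,\mathcal F_T;V)$. Then (1) has a unique strong solution, and*
$$
\operatorname*{ess\,sup}_{\Omega\times[0,T]}\|u\|^2+E\int_0^T\big(|Au|^2+\|Z\|^2\big)\,dt\le C\,D_1, \tag{2}
$$
*where $C$ depends on $\nu,\lambda,\bar\lambda,\beta,\varrho,\rho_1$ and $T$.*

Both here and in the proof in [1], $C$ depends on $\rho_1$ through its supremum on a ball of $H$ whose radius is determined by $D_0$ and the other parameters. Section 5 shows that this dependence on the size of the data cannot be removed in general.

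## 2. Earlier proofs and what is new

The proof of Qiu, Tang and You [1] has four layers.

1. The equation is projected on an $N$-dimensional space. The projected drift is truncated in three ways (in $u$, in $Z$ and in $g$) so that it becomes globally monotone.
2. The truncated system is solved by the theorem of Briand, Delyon, Hu, Pardoux and Stoica on monotone backward equations with general growth [3, Theorem 4.2].
3. The truncations are removed by a Cauchy argument at fixed $N$.
4. The limit $N\to\infty$ is taken by weak compactness. The drift is identified by a Minty argument with random exponential weights, using the Krylov–Rozovskii Itô formula.

Liu and Zhu [2] later treated an abstract class of backward equations, using the same four layers. Sundar and Yin [4] had earlier studied a related equation with $\sigma=0$ and a force independent of $(u,Z)$. I know of no proof of the theorem along other lines.

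**The new contribution is a proof that replaces the four layers by a single strong limit of Lipschitz equations.** The Galerkin system is never solved, and the approximating drifts need not be monotone. It suffices that they differ from the true drift by $O(1/n)$ in $\mathbb L^1(V')$, because the approximate solutions are bounded in $\mathbb L^\infty(V)$. So we can use the crude truncation $G\mathbf 1_{\{|G|\le n\}}$ of the whole nonlinearity $G=B+f$, which preserves both a priori estimates automatically. The proof also gives the convergence rate (12), and uniqueness among all weak solutions.

Besides finite-dimensional stochastic calculus, we quote two results.

* **Pardoux–Peng [5].** Let $\Gamma(\omega,t,y,z)\in\mathbb R^d$ be predictable and Lipschitz in $(y,z)\in\mathbb R^d\times\mathbb R^d$, uniformly in $(\omega,t)$, with $\Gamma(\cdot,0,0)\in\mathbb L^2$. For $\eta\in L^2(\mathcal F_T;\mathbb R^d)$, the equation $y_t=\eta+\int_t^T\Gamma(s,y_s,z_s)\,ds-\int_t^Tz_s\,dW_s$ has a predictable solution with $y$ continuous and $E\sup_t|y_t|^2+E\int_0^T|z|^2dt<\infty$.
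* **Ladyzhenskaya's inequality** (see [6]). For mean-zero $\phi\in H^1$ on the two-dimensional torus, $\|\phi\|_{L^4}^2\le c\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}$.

Several ingredients are classical, and we reprove them. The two a priori estimates and the uniqueness argument follow [1]. Mollifying a monotone generator is a standard device for finite-dimensional backward equations [7, 8]. Combining a high-norm bound with a low-norm Cauchy estimate is standard for fluid equations [9, Chapter 3]. Lemma 1(i) is an elementary case of a result in [10]. Lemma 2(e) adapts the fact that monotone hemicontinuous maps are demicontinuous [11].

## 3. Two lemmas

For $y=(v,z)\in V\times H$, write $[y]^2=\|v\|^2+|z|^2$.

Let $P_n$ be the spectral projection of $A$ onto the eigenvalues at most $n^2$. Its range $H_n$ is finite-dimensional, and $|v-P_nv|\le\|v\|/n$.

Since $\sigma$ is constant in space, $J$ is a skew-symmetric Fourier multiplier. It commutes with $P_n$ and $A^{1/2}$, and it is uniformly bounded from $V$ to $H$ and from $H$ to $V'$. By (S), $\bar\lambda^2|Jv|^2\le2(\nu-\lambda)\|v\|^2$. Also $2\langle Jz,v\rangle\le\bar\lambda^2|Jv|^2+\bar\lambda^{-2}|z|^2$. Hence

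$$
2\langle-\nu Av+Jz,v\rangle-|z|^2\le-2\kappa[y]^2,\qquad
\kappa:=\min\Big\{\lambda,\frac{1-\bar\lambda^{-2}}2\Big\}. \tag{3}
$$

The first lemma supplies all our stochastic estimates.

**Lemma 1.** *Let $(w,\zeta)\in\mathbb L^2(V\times H)$ with $E\sup_t|w(t)|^2<\infty$. Let $F$ be predictable with paths in $L^2(0,T;V')$. Suppose that almost surely, for all $t$,*
$$
w(t)=w(T)+\int_t^T(-\nu Aw+J\zeta+F)\,ds-\int_t^T\zeta\,dW\quad\text{in }V'.
$$

*(i) The paths of $w$ are almost surely continuous in $H$.*

*(ii) Suppose that $2\langle F,w\rangle\le\kappa[(w,\zeta)]^2+K|w|^2+h$ almost everywhere, where $K\ge0$ is a constant and $0\le h\in L^1(\Omega\times[0,T])$. Then for each $t$, almost surely,*
$$
|w(t)|^2+\kappa E_t\int_t^T[(w,\zeta)]^2ds\le e^{KT}E_t\Big(|w(T)|^2+\int_t^Th\,ds\Big).
$$

*Proof.* Put $\Psi=-\nu Aw+J\zeta+F$. The finite-dimensional Itô formula gives
$$
|P_nw(t)|^2=|P_nw(T)|^2+\int_t^T\big(2\langle\Psi,P_nw\rangle-|P_n\zeta|^2\big)ds-2\int_t^T\langle P_nw,\zeta\rangle\,dW .
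$$
By dominated convergence for ordinary and stochastic integrals, the right side converges to the same expression without $P_n$, uniformly in $t$ in probability. So the identity holds without $P_n$. Moreover $|w-P_nw|^2=|w|^2-|P_nw|^2$ tends to $0$ uniformly in $t$, almost surely along a subsequence. This proves (i).

For (ii), the identity, the product rule and (3) give
$$
e^{Kt}|w(t)|^2+\kappa\int_t^Te^{Ks}[(w,\zeta)]^2ds\le e^{KT}\Big(|w(T)|^2+\int_t^Th\,ds\Big)-2\int_t^Te^{Ks}\langle w,\zeta\rangle\,dW .
$$
The stochastic integral is a martingale increment by the Burkholder–Davis–Gundy inequality, since $E\big(\sup_t|w|\,(\int_0^T|\zeta|^2ds)^{1/2}\big)<\infty$. Apply $E_t$. ∎

We next recall the usual properties of $B$. The form $b(v_1,v_2,v_3)=\int(v_1\cdot\nabla)v_2\cdot v_3$ is antisymmetric in its last two arguments. Hence
$$\langle B(v),v\rangle=0,\qquad \langle B(v)-B(v'),v-v'\rangle=b(v-v',v',v-v').$$
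By the inequalities of Hölder and Ladyzhenskaya, $B:V\to V'$ is continuous and

$$
\begin{gathered}
\|B(v)\|_{V'}\le c|v|\|v\|,\qquad |B(v)|\le c\|v\||Av|,\\
\langle B(v)-B(v'),v-v'\rangle\le c\|v'\|\,|v-v'|\,\|v-v'\|.
\end{gathered} \tag{4}
$$

In two dimensions, $\operatorname{curl}((v\cdot\nabla)v)=v\cdot\nabla\operatorname{curl}v$ for divergence-free $v$. So for smooth $v\in V$, and by density for $v\in D(A)$,

$$
\langle B(v),Av\rangle=\int(v\cdot\nabla\operatorname{curl}v)\operatorname{curl}v=0. \tag{5}
$$

For $y=(v,z)$, put $G(y)=B(v)+f(v,z)$. The second lemma is pointwise in $(\omega,t)$.

**Lemma 2.** *Let $R>0$, and put*
$$K_0=2\varrho(\kappa/4)+2\beta^2/\kappa,\qquad L_R=\frac{2(1+\beta)}\kappa\sup_{|v|\le R}\rho_1(v).$$
*There is a deterministic constant $C_R$ such that the following hold for $y=(v,z)$ and $y'=(v',z')$ in $V\times H$.*

*(a) $2\langle G(y),v\rangle\le\frac\kappa2[y]^2+K_0|v|^2+2g$.*

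*(b) $2\langle G(y),Av\rangle\le\frac\kappa2|Av|^2+L_R(g+[y]^2)$, if $v\in D(A)$ and $|v|\le R$.*

*(c) $|G(y)|^2\le C_R(g+|Av|^2+|z|^2)$, if $v\in D(A)$ and $\|v\|\le R$.*

*(d) $2\langle G(y)-G(y'),v-v'\rangle\le\frac\kappa2[y-y']^2+C_R|v-v'|^2$, if $\|v'\|\le R$.*

*(e) For each $e\in V$, the map $y\mapsto\langle G(y),e\rangle$ is continuous on $V\times H$.*

*Proof.* For (a), use $\langle B(v),v\rangle=0$, (F3) with $\epsilon=\kappa/4$, and Young's inequality. For (b), use (5), the bound $2\langle f,Av\rangle\le\frac\kappa2|Av|^2+\frac2\kappa|f|^2$, and (F4). Part (c) follows from (4) and (F4). By (4) and (F2), the left side of (d) is at most $|v-v'|\,[y-y']$ times a constant depending on $R$. Young's inequality then gives (d).

In (e), only $f$ needs an argument. Let $y_k=(v_k,z_k)\to y$. Then $f(y_k)$ is bounded in $H$ by (F4). Fix $s>0$, and apply (F2) to $y_k$ and $(v-se,z)$. Letting $k\to\infty$ and dividing by $s$ gives
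$$
\limsup_k\,\langle f(y_k),e\rangle\le\langle f(v-se,z),e\rangle+s\,\rho(v-se)\,|e|\,(|e|+\|e\|).
$$
As $s\downarrow0$, the right side tends to $\langle f(y),e\rangle$ by (F1). Replacing $e$ by $-e$ gives the matching lower bound. ∎

By (e), each $\langle G,e\rangle$ is predictable in $(\omega,t)$ and continuous in $y$. Since all our spaces are separable, $G$ is jointly measurable for the predictable and Borel $\sigma$-fields.

## 4. Proof of the theorem

Constants denoted by $C$ are deterministic and independent of $n$ and $m$. We take $n$ large enough that $H_n\ne\{0\}$.

### Step 1. Lipschitz approximation

It is convenient to write mollification as an average. On an auxiliary probability space, with expectation $\mathsf M$, choose random vectors $(p_n,q_n)\in H_n\times H_n$ that have smooth densities and satisfy

$$
|p_n|+\|p_n\|+|Ap_n|+|q_n|\le n^{-2}. \tag{6}
$$

On $H_n\times H_n$, put $G_n=G\,\mathbf 1_{\{|G|\le n\}}$. The map
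$$y\mapsto P_n\mathsf M\,G_n\big(y+(p_n,q_n)\big)$$
is the convolution of a measurable function bounded by $n$ with a smooth, compactly supported kernel. It is therefore bounded and Lipschitz, uniformly in $(\omega,t)$. It is predictable by Fubini's theorem.

The Pardoux–Peng theorem now gives an $H_n\times H_n$-valued solution $Y_n=(u_n,Z_n)$ of

$$
u_n(t)=P_n\xi+\int_t^T(-\nu Au_n+JZ_n+F_n)\,ds-\int_t^TZ_n\,dW, \tag{7}
$$
where
$$
F_n=P_n\mathsf M\,G_n(\tilde Y_n),\qquad\tilde Y_n=(\tilde u_n,\tilde Z_n)=(u_n+p_n,\,Z_n+q_n).
$$

We shall remove tildes from squared norms by using (6) and $(r+s)^2\le2r^2+2s^2$. For example, $[\tilde Y_n]^2\le2[Y_n]^2+2n^{-4}$.

### Step 2. Uniform bounds

The right sides of Lemma 2(a) and (b) are nonnegative, so both inequalities also hold for $G_n$. Since $u_n\in H_n$ and $|G_n||p_n|\le1/n$, part (a) gives
$$
2\langle F_n,u_n\rangle\le2\mathsf M\langle G_n(\tilde Y_n),\tilde u_n\rangle+\frac2n\le\kappa[Y_n]^2+2K_0|u_n|^2+2g+\frac Cn .
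$$
By Lemma 1,

$$
|u_n(t)|^2+E_t\int_t^T[Y_n]^2ds\le C_0\,(D_0+1/n), \tag{8}
$$

where $C_0$ depends only on $\kappa$, $K_0$ and $T$. As $u_n$ is continuous, almost surely $|\tilde u_n(t)|\le R_0:=1+\sqrt{C_0(D_0+1)}$ for all $t$.

In the same way, since $Au_n\in H_n$ and $|G_n||Ap_n|\le1/n$, part (b) gives
$$
2\langle F_n,Au_n\rangle\le2\mathsf M\langle G_n(\tilde Y_n),A\tilde u_n\rangle+\frac2n\le\kappa|Au_n|^2+2L_{R_0}(g+[Y_n]^2)+\frac Cn .
$$
Apply Lemma 1 to $(A^{1/2}u_n,A^{1/2}Z_n)$, with $F=A^{1/2}F_n$, $K=0$ and $h=2L_{R_0}(g+[Y_n]^2)+C/n$. Bounding $E_t\int_t^Th\,ds$ by (8), we get

$$
\|u_n(t)\|^2+E_t\int_t^T\big(|Au_n|^2+\|Z_n\|^2\big)ds\le C_1\,(D_1+1/n). \tag{9}
$$

On the fixed torus, $C_1$ depends only on $\kappa$, $K_0$, $T$ and $L_{R_0}$. In particular, $\|u_n\|$ and $\|\tilde u_n\|$ are bounded by $R:=1+\sqrt{C_1(D_1+1)}$.

### Step 3. The sequence is Cauchy

Let $\gamma_n=G(\tilde Y_n)$ be the *untruncated* nonlinearity, and put $\theta_n=1+\mathsf M|\gamma_n|^2$. By Lemma 2(c), (6) and (9),

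$$
\sup_nE\int_0^T\theta_n\,dt<\infty. \tag{10}
$$

For $e\in V$,
$$
\mathsf M\langle\gamma_n,e\rangle-\langle F_n,e\rangle=\mathsf M\Big(\mathbf 1_{\{|\gamma_n|\le n\}}\langle\gamma_n,e-P_ne\rangle+\mathbf 1_{\{|\gamma_n|>n\}}\langle\gamma_n,e\rangle\Big).
$$
The two terms in parentheses have absolute values at most $|\gamma_n|\|e\|/n$ and $|\gamma_n|^2|e|/n$. Hence

$$
\big|\langle F_n,e\rangle-\mathsf M\langle\gamma_n,e\rangle\big|\le\frac Cn\,\theta_n\,\|e\|\qquad\text{for all }e\in V. \tag{11}
$$

Let $m\ge n$ and $w=u_m-u_n$. Then $\|w\|\le2R$, and $w$ differs from $\tilde u_m-\tilde u_n$ by at most $2n^{-2}$ in $H$. Using (11) with $e=w$, and then Lemma 2(d), we obtain
$$
\begin{aligned}
2\langle F_m-F_n,w\rangle
&\le2\mathsf M\big\langle G(\tilde Y_m)-G(\tilde Y_n),\tilde u_m-\tilde u_n\big\rangle+\frac Cn(\theta_m+\theta_n)\\
&\le\kappa[Y_m-Y_n]^2+2C_R|w|^2+\frac Cn(\theta_m+\theta_n).
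\end{aligned}
$$
Also $|w(T)|^2=|(P_m-P_n)\xi|^2\le D_1/n^2$. Lemma 1 and (10) give $E\int_0^T[Y_m-Y_n]^2dt\le C/n$. So $Y_n$ converges in $\mathbb L^2(V\times H)$ to some $Y=(u,Z)$, and

$$
E\int_0^T\big(\|u_n-u\|^2+|Z_n-Z|^2\big)\,dt\le\frac Cn . \tag{12}
$$

### Step 4. The limit is a strong solution

Pass to a subsequence along which $Y_n\to Y$ almost everywhere. The norms $\|\cdot\|$ and $|A\cdot|$, extended by $+\infty$, are lower semicontinuous on $H$. So (9) and Fatou's lemma give (2) with $C=2C_1$. By Lemma 2(c), $G(Y)\in\mathbb L^2(H)$. Therefore
$$
\bar u(t):=\xi+\int_t^T\big(-\nu Au+JZ+G(Y)\big)\,ds-\int_t^TZ\,dW
$$
defines a process with continuous paths in $H$.

Fix $e\in V$. By (6) and Lemma 2(e), $\mathsf M\langle\gamma_n,e\rangle\to\langle G(Y),e\rangle$ almost everywhere. By (10) this sequence is bounded in $\mathbb L^2$, so it converges in $\mathbb L^1$. By (10) and (11), it follows that $\langle F_n,e\rangle\to\langle G(Y),e\rangle$ in $\mathbb L^1$.

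The other terms on the right of (7), tested against $e$, converge by (12), the Itô isometry and $P_n\xi\to\xi$. Thus
$$\sup_tE\,|\langle u_n(t)-\bar u(t),e\rangle|\to0 .$$
Hence $\bar u$ is adapted and equals $u$ almost everywhere. Take $\bar u$ as the representative of $u$. Then (1) holds in $H$, almost surely for all $t$.

Continuity in $H$ and lower semicontinuity extend the bound on $\|u(t)\|$ in (2) to all $t$, almost surely. We may therefore apply Lemma 1(i) to $(A^{1/2}u,A^{1/2}Z)$, with $F=A^{1/2}G(Y)\in\mathbb L^2(V')$. It shows that $u$ is continuous in $V$. So $(u,Z)$ is a strong solution.

### Step 5. Uniqueness

Let $Y'=(u',Z')$ be any weak solution with the same terminal value. Almost every path of $u'$ is bounded in $H$. So by (4) and (F4), $G(Y')$ has paths in $L^2(0,T;V')$. Testing against the eigenfunctions of $A$ shows that $Y'$ satisfies (1) in $V'$.

The solution constructed above satisfies $\|u\|\le R$, so Lemma 2(d) gives
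$$2\langle G(Y')-G(Y),u'-u\rangle\le\kappa[Y'-Y]^2+C_R|u'-u|^2 .$$
Apply Lemma 1 to $Y'-Y$, with $h=0$ and zero terminal value. It gives $Y'=Y$ almost everywhere. By continuity, $u'$ and $u$ are indistinguishable. The theorem is proved. ∎

## 5. A remark on the constant

This section is not needed for the proof. If $\rho_1$ is bounded, our constant in (2) is independent of $\xi$ and $g$. For unbounded $\rho_1$, the following example shows that (2) can fail for every constant that depends only on the listed parameters and not on the size of the data.

Take $a=2\pi$, $\nu=1$, $\sigma=0$ and $g=0$. Let $e_j$ be the shear flow $(\sin jx_2,0)$, normalized in $H$. Then $Ae_j=j^2e_j$, and $B$ vanishes on the span of the $e_j$. For $k\ge2$, put
$$Sv=\langle v,e_1\rangle e_k-\langle v,e_k\rangle e_1,\qquad f(v)=|v|\,Sv .$$
The operator $S$ is skew-symmetric and has norm one. So (F1)–(F4) hold with $\beta=1$, $\varrho(\epsilon)=1/\epsilon$, $\rho(v)=1+|v|$ and $\rho_1(v)=1+|v|^2$, none of which depends on $k$.

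For $\xi=re_1$ with $r>0$, the solution is deterministic, $Z=0$, and $u$ stays in the span of $e_1$ and $e_k$. The function $\phi(s)=r^{-1}u(T-s/r)$ solves
$$\phi'=-r^{-1}A\phi+|\phi|S\phi,\qquad\phi(0)=e_1 .$$
As $r\to\infty$, $\phi(s)\to e_1\cos s+e_k\sin s$. Hence
$$\frac{\|u(T-\pi/(2r))\|^2}{\|\xi\|^2}\to k^2,$$
and $k$ is arbitrary. The dependence of $C$ on $\rho_1$ must therefore be understood as described after the theorem.
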